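\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\newcommand{\n}{\mathbf n}
\newcommand{\m}{\mathbf m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Delvaux's formulas for characteristic polynomials
in multiple orthogonal polynomial ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delvaux expressed the average of any product or ratio of characteristic
polynomials, in a multiple orthogonal polynomial ensemble of mixed type, as a
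determinant built from Riemann--Hilbert matrices. We prove his theorem in full
from Andr\'eief's identity, a residue formula, and one product of two block
triangular-type matrices. The proof uses no induction, no Christoffel--Darboux
kernel and no Christoffel or Uvarov formula. We also deduce a mixed-type version
of the Fyodorov--Strahov formula, which Delvaux suggested might not exist.
\end{abstract}

\section{The theorem}

\paragraph{The ensemble.}
Fix vectors $\n=(n_1,\dots,n_p)$ and $\m=(m_1,\dots,m_q)$ of positive integers
with the same sum $|\n|=|\m|=n$. Fix columns of weights $w_1:\RR\to\RR^p$ and
$w_2:\RR\to\RR^q$ such that all moments of $W=w_1w_2^\T$ converge absolutely.
Write
\[
 x^{\n}=\diag(x^{n_1},\dots,x^{n_p}),\qquad
 \langle f,g\rangle=\int_\RR f(x)W(x)g(x)\,dx .
\]
Let $\cP$ be the space of polynomial rows of length $p$ whose $\alpha$th entry
has degree $<n_\alpha$. Let $\cQ$ be the space of polynomial columns of length
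$q$ whose $\beta$th entry has degree $<m_\beta$. List their monomial bases,
component by component and by increasing degree, as the rows of an $n\times p$
matrix $F(x)$ and the columns of a $q\times n$ matrix $G(x)$. The
\emph{multiple orthogonal polynomial ensemble} \cite{DK} has the density
\[
 Z^{-1}\det\big[(Fw_1)_\mu(x_\nu)\big]_{\mu,\nu=1}^n\,
       \det\big[(w_2^\T G)_\mu(x_\nu)\big]_{\mu,\nu=1}^n
\]
on $\RR^n$, where $Z\neq0$ makes the total mass $1$. Positivity is not assumed.
For pairwise distinct $y_1,\dots,y_K\in\CC$ and
$z_1,\dots,z_L\in\CC\setminus\RR$, the quantity to be computed is
\[
 P=\mathbb E\prod_{\nu=1}^n r(x_\nu),\qquad\text{where}\quad
 r(x)=\frac{(y_1-x)\cdots(y_K-x)}{(z_1-x)\cdots(z_L-x)} .
\]

\paragraph{The Riemann--Hilbert matrix.}
This is the matrix
$Y=\left(\begin{smallmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{smallmatrix}\right)$,
with diagonal blocks of sizes $p$ and $q$, that is analytic off $\RR$, has the
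jump $Y_+=Y_-\left(\begin{smallmatrix}I&W\\0&I\end{smallmatrix}\right)$ on
$\RR$, and satisfies
\begin{equation}\label{asym}
 Y(x)=\big(I+O(1/x)\big)\diag(x^{\n},x^{-\m}),\qquad x\to\infty .
\end{equation}
By the Plemelj formula and Liouville's theorem, the jump condition takes the form
\begin{equation}\label{jump}
 Y=\Theta\begin{pmatrix}I&\widehat W\\0&I\end{pmatrix},\qquad
 \Theta\text{ a polynomial matrix},\qquad
 \widehat W(x)=\frac1{2\pi\ii}\int_\RR\frac{W(t)\,dt}{t-x}.
\end{equation}
(One can also read this off the explicit solution in \cite{DK}: for polynomial
$f$, the Cauchy transform of $fW$ is $f\widehat W$ plus a polynomial.) We use
only \eqref{jump}, and \eqref{asym} along the imaginary axis, so $W$ need not be
smooth.

The determinant $\det Y=\det\Theta$ is a polynomial tending to $1$. Hence
$\det Y=1$ and $\Theta^{-1}$ is polynomial. So the first block column of $Y$ and
the second block row of $Y^{-1}$ are polynomial, and
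\[
 R(z,y)=\big(Y(z)^{-1}Y(y)\big)_{11},\qquad
 S(y,z)=\big(Y(y)^{-1}Y(z)\big)_{22}
\]
are polynomials in $y$. They are called $R_n$ and $L_n$ in \cite{D}.

For $k\ge0$, let $Y^{(\pm k)}$ solve the same problem for nonnegative
multi-indices $(\n_{\pm k},\m_{\pm k})$ with equal sums, chosen in any way such
that
\[
 \n_k=\n+(k,\dots,k),\quad \m_k\ge\m,\qquad
 \m_{-k}=\m-(k,\dots,k),\quad \n_{-k}\le\n
\]
componentwise. Thus $Y^{(0)}=Y$. As in \cite{D}, the matrices that occur in a
formula are assumed to exist.

\begin{theorem}[Delvaux]\label{main}
Let $d=|K-L|$, and let the indices range over $1\le i\le K$, $1\le j\le L$,
$0\le k<d$. The first subscript of a bracket labels its rows.
\begin{itemize}
\item[(a)] If $K\ge L$, then
\[
 P=\frac1{C_1^{\,p}}\det\begin{pmatrix}
 \Big[\dfrac{R(z_j,y_i)}{z_j-y_i}\Big]_{j,i}\\[3mm]
 \big[Y^{(k)}_{11}(y_i)\big]_{k,i}\end{pmatrix},
 \qquad
 C_1=\det\begin{pmatrix}
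 \Big[\dfrac1{z_j-y_i}\Big]_{j,i}\\[3mm] \big[y_i^k\big]_{k,i}\end{pmatrix}.
\]
\item[(b)] If $L\ge K$, then
\[
 P=\frac1{C_2^{\,q}}\det\begin{pmatrix}
 \Big[\dfrac{S(y_i,z_j)}{z_j-y_i}\Big]_{i,j}\\[3mm]
 \big[Y^{(-k)}_{22}(z_j)\big]_{k,j}\end{pmatrix},
 \qquad
 C_2=\det\begin{pmatrix}
 \Big[\dfrac1{z_j-y_i}\Big]_{i,j}\\[3mm] \big[z_j^k\big]_{k,j}\end{pmatrix}.
\]
\end{itemize}
\end{theorem}

With $\Delta(y)=\prod_{i<i'}(y_{i'}-y_i)$, the classical Cauchy--Vandermonde
evaluation gives
\[
 C_1=(-1)^{L(K-L)}\frac{\Delta(y)\Delta(-z)}{\prod_{i,j}(z_j-y_i)},\qquad
 C_2=\frac{\Delta(-y)\Delta(z)}{\prod_{i,j}(z_j-y_i)} .
\]
So this is Theorem 1.9 of \cite{D}, in the arXiv numbering. Part (b) covers the
whole range $L-K\le1+\min_\beta m_\beta$ stated there. The cases $L=0$, $K=0$ and
$K=L$ form Theorem 1.8 of \cite{D}. The cases $(K,L)=(1,0),(0,1),(1,1)$ are its
Theorems 1.2, 1.3 and 1.5 (see also Remark~\ref{kernel}):
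\[
 P=\det Y_{11}(y),\qquad P=\det Y_{22}(z),\qquad P=\det R(z,y)=\det S(y,z).
\]

\section{Previous work and what is new}

For $p=q=1$, formulas of this kind are due to Heine, Br\'ezin--Hikami \cite{BH}
and Fyodorov--Strahov \cite{FS,SF}. Baik, Deift and Strahov \cite{BDS} gave
streamlined proofs from the formulas of Christoffel and Uvarov. Other approaches
are in \cite{BOS,KG,Kr}. Ensembles in which one of the two determinants is a
Vandermonde determinant are treated in \cite{BK,DF,ASW}.

Several related results allow general $p$ and $q$. Determinants of blocks of
recursion polynomials are characteristic polynomials of truncated banded matrices
\cite[Theorem 2.7]{BFM}, which is a counterpart of the case $(K,L)=(1,0)$.
Bertola and Cafasso \cite{BC}, following Jimbo and Miwa, use similar determinants
to describe how the logarithmic derivative of a tau function changes under a
Schlesinger transformation. Multiple orthogonal polynomials for rationally
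modified weights are computed in \cite{KV} for types I and II, and in \cite{MR,M}
for mixed type.

The only earlier proof of the full Theorem~\ref{main} that I know is Delvaux's.
It has three stages.
\begin{enumerate}
\item The matrix Christoffel--Darboux kernel is characterized by a reproducing
property and identified with a Schur complement of a moment matrix.
\item The case $K=L$ is proved by expanding both sides as $n$-fold integrals,
using symmetrization and Laplace expansions. This is written out for $p=q=2$ and
$K\le2$.
\item Four matrix formulas of Christoffel--Uvarov type give the other cases by
induction on $K$ or $L$, following \cite{BDS}.
\end{enumerate}

\paragraph{What is new.}
The main contribution is the proof in Sections \ref{s:comp}--\ref{s:proof}, which
uses none of these stages. A single comparison, Lemma~\ref{comp}, gives both
parts of the theorem for all $p,q,K,L$. The prefactors and their signs come out
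of the same comparison, and no Riemann--Hilbert problem for a modified weight is
needed. Separately, Section~\ref{s:mixed} proves a formula that contains no
inverse of $Y$. Delvaux remarks after his Theorem 1.8 that the scalar formulas of
this kind ``do not seem to have an analogue in the present setting''.

\paragraph{Borrowed ideas.}
The block product in Lemma~\ref{comp} is a variant of the textbook proof of
Jacobi's theorem on complementary minors. Block elimination in a polynomial space
enlarged by rational functions is also used in \cite{M}. The orthogonality in
Lemma~\ref{orth} is Delvaux's ``vanishing property'' \cite[\S2.6]{D}, and the
duality in its proof is from \cite{DK}. Both are proved directly below.

\section{The comparison lemma}\label{s:comp}

The idea is to compare the ensemble with the configuration that has all $n$
points at the origin. There the average is $r(0)^n$, and the role of
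orthogonality to $\cQ$ is played by vanishing to order $\n$ at $0$.

\begin{lemma}\label{comp}
Let $U$ and $U^0$ be $s\times p$ rational matrices without real poles, such that
the rows of $U-U^0$ lie in $\cP$. Let $V$ be the span of $\cP$ and the rows of
$U^0$. Let $\eps:V\to\CC^s$ be linear, and apply it to matrices row by row.
Suppose that
\[
 \langle U,G\rangle=0,\qquad U^0x^{-\n}\text{ is regular at }0,\qquad
 r\cP\subset V,\qquad \eps(r\cP)=0 .
\]
Then
\[
 P\,\det\eps(U^0)=r(0)^n\det\eps(U).
\]
\end{lemma}

\begin{proof}
Choose constant matrices $X,A,B$ with
\[
 U=U^0+XF,\qquad rF=AF+BU=(A+BX)F+BU^0 .
\]
Andr\'eief's identity \cite{A} says that
$\int_{\RR^n}\det[\phi_\mu(x_\nu)]\det[\psi_\mu(x_\nu)]\,dx
=n!\det\big[\int\phi_\mu\psi_\nu\big]$. Since $\langle U,G\rangle=0$, it gives
\begin{equation}\label{andr}
 P=\frac{\det\langle rF,G\rangle}{\det\langle F,G\rangle}=\det A .
\end{equation}
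The $\alpha$th column of $U^0$ is $O(x^{n_\alpha})$ at $0$. So $(A+BX)F$ is the
Taylor series of $rF$ at $0$, with only the powers below $n_\alpha$ kept in
column $\alpha$. Hence $A+BX$ is triangular, with all diagonal entries equal to
$r(0)$. Finally, $A\eps(F)+B\eps(U)=\eps(rF)=0$, so
\[
 \begin{pmatrix}A&B\\-X&I\end{pmatrix}
 \begin{pmatrix}I&\eps(F)\\0&\eps(U)\end{pmatrix}
 =\begin{pmatrix}A&0\\-X&\eps(U^0)\end{pmatrix}.
\]
Take determinants. The first factor contributes $\det(A+BX)=r(0)^n$.
\end{proof}

Exchanging $(\n,w_1)$ with $(\m,w_2)$ does not change $P$. So the lemma also holds
for columns, with $\cQ$ in place of $\cP$. Its first two displayed hypotheses
then say that $\langle F,U\rangle=0$ and that $x^{-\m}U^0$ is regular at $0$.

\section{Orthogonality from residues}

As $x\to\infty$ along the imaginary axis,
\begin{equation}\label{exp}
 \widehat W(x)\sim-\frac1{2\pi\ii}\sum_{l\ge0}x^{-l-1}\int_\RR t^lW(t)\,dt .
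\end{equation}
By \eqref{jump}, each function $h$ below therefore has an asymptotic series in
descending powers of $x$. Let $[h]_+$ be its polynomial part, and let
$\Res_\infty h$ be minus its coefficient of $x^{-1}$. From now on, $O(\cdot)$
refers to these series.

\begin{lemma}\label{res}
Let $g$ be a rational column whose finite poles are simple and nonreal. Then for
$a=1,2$,
\[
 \frac1{2\pi\ii}\langle Y_{a1},g\rangle
 =\sum_{z\in\CC\setminus\RR}Y_{a2}(z)\Res_zg+\Res_\infty(Y_{a2}\,g).
\]
The same holds for each $Y^{(\pm k)}$.
\end{lemma}

\begin{proof}
Let $\rho(h)$ be the sum of the residues of $h$ in $\CC\setminus\RR$ and at
$\infty$. For $\phi=x^l$ and for $\phi=1/(x-z)$, we have $\rho(\phi)=0$ and
$\rho(\phi\widehat W)=\frac1{2\pi\ii}\int\phi W$. The last equality is \eqref{exp}
in the first case and the definition of $\widehat W(z)$ in the second. By
\eqref{jump}, $Y_{a2}\,g=Y_{a1}\widehat Wg+\Theta_{a2}\,g$. Apply $\rho$ and use
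partial fractions entry by entry.
\end{proof}

For $z\notin\RR$, put
\[
 u_z(x)=\frac{R(z,x)}{z-x},\quad u_z^0(x)=\frac{z^{-\n}x^{\n}}{z-x},\qquad
 v_z(x)=\frac{S(x,z)}{z-x},\quad v_z^0(x)=\frac{x^{\m}z^{-\m}}{z-x}.
\]
Each has a single finite pole, at $z$, with residue $-I$.

\begin{lemma}\label{orth}
The rows of $u_z-u_z^0$ lie in $\cP$, and $\langle u_z,G\rangle=0$. The columns
of $v_z-v_z^0$ lie in $\cQ$, and $\langle F,v_z\rangle=0$.
\end{lemma}

\begin{proof}
The polynomial $R(z,x)-z^{-\n}x^{\n}$ vanishes at $x=z$, and its $\alpha$th column
has degree at most $n_\alpha$ by \eqref{asym}. This gives the first claim. For
$g\in\cQ$, \eqref{asym} gives $Y_{a2}\,g/(x-z)=O(x^{-2})$. So by Lemma~\ref{res},
\[
 \frac1{2\pi\ii}\Big\langle Y\binom I0,\ \frac g{x-z}\Big\rangle
 =Y(z)\binom0{g(z)} .
\]
Multiplying on the left by $(I\ \ 0)\,Y(z)^{-1}$ gives $\langle u_z,g\rangle=0$.

Let $J=\left(\begin{smallmatrix}0&I_q\\-I_p&0\end{smallmatrix}\right)$.
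Conjugation by $J$ sends
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ to
$\left(\begin{smallmatrix}D&-C\\-B&A\end{smallmatrix}\right)$. Hence
$Y^*=J(Y^{-1})^\T J^{-1}$ satisfies \eqref{asym} and \eqref{jump} for the data
$(\m,\n,W^\T)$, and $\big(Y^*(z)^{-1}Y^*(x)\big)_{11}=S(x,z)^\T$. So the claims
about $v_z$ are the transposes of the claims about $u_z$ for $Y^*$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Both sides of each formula are rational in the $y_i$, so we may assume that
$r(0)=\prod y_i/\prod z_j$ is nonzero. By \eqref{asym}, the matrix polynomials
\[
 \pi_k=\big[Y^{(k)}_{11}x^{-\n}\big]_+,\qquad
 \sigma_k=\big[Y^{(-k)}_{22}x^{\m}\big]_+
\]
have the form $x^kI+\text{lower powers}$.

\paragraph{Part (a).}
Let $\eps(f)=(f(y_1),\dots,f(y_K))$, and stack blocks vertically to form
\[
 U=\begin{pmatrix}[u_{z_j}]_j\\[1mm] [Y_{11}^{(k)}]_k\end{pmatrix},\qquad
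 U^0=\begin{pmatrix}[u^0_{z_j}]_j\\[1mm] [\pi_kx^{\n}]_k\end{pmatrix}.
\]
We check the hypotheses of Lemma~\ref{comp}, with $s=pK$.
\begin{itemize}
\item The rows of $U-U^0$ lie in $\cP$, by Lemma~\ref{orth} and the definition of
$\pi_k$. Clearly $U^0x^{-\n}$ is regular at $0$.
\item Since $\m_k\ge\m$, we have $Y_{12}^{(k)}G=O(x^{-2})$, so
$\langle Y_{11}^{(k)},G\rangle=0$ by Lemma~\ref{res}. With Lemma~\ref{orth}, this
gives $\langle U,G\rangle=0$.
\item Let $f\in r\cP$. Then $f$ vanishes at each $y_i$, and
$fx^{-\n}=O(x^{d-1})$. Remove the poles of $f$ using the rows of the $u^0_{z_j}$.
Then remove its highest powers using the rows of
$\pi_{d-1}x^{\n},\dots,\pi_0x^{\n}$. What remains lies in $\cP$. So $f\in V$ and
$\eps(f)=0$.
\end{itemize}
The matrix $\eps(U)$ is the block matrix in (a). The blocks of $\eps(U^0)$ are
\[
 \frac{z_j^{-\n}y_i^{\n}}{z_j-y_i}\qquad\text{and}\qquad\pi_k(y_i)\,y_i^{\n}.
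\]
Factor $z_j^{-\n}$ out of the block rows and $y_i^{\n}$ out of the block columns.
This contributes $r(0)^n$ to the determinant. Block row operations then replace
$\pi_k(y_i)$ by $y_i^kI_p$, which leaves the matrix defining $C_1$, tensored with
$I_p$. So $\det\eps(U^0)=r(0)^nC_1^{\,p}$, and Lemma~\ref{comp} gives (a).

\paragraph{Part (b).}
Use the column form of Lemma~\ref{comp}, with $s=qL$ and
\[
 U=(v_{z_1},\dots,v_{z_L}),\quad U^0=(v^0_{z_1},\dots,v^0_{z_L}),\quad
 \eps(g)=\begin{pmatrix}[g(y_i)]_i\\ [\lambda_k(g)]_k\end{pmatrix},\quad
 \lambda_k(g)=\Res_\infty\big(Y_{22}^{(-k)}g\big).
\]
Clearly $x^{-\m}U^0$ is regular at $0$. By Lemma~\ref{orth}, only the hypotheses
on $r\cQ$ remain. Let $g\in r\cQ$, so that $x^{-\m}g=O(x^{-d-1})$. Removing the
poles of $g$ using the columns of $U^0$ leaves an element of $\cQ$, so $g\in V$.
Also $g(y_i)=0$ and $Y_{22}^{(-k)}g=O(x^{k-d-1})=O(x^{-2})$, so $\eps(g)=0$.

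The rows of $Y_{21}^{(-k)}$ lie in $\cP$, by \eqref{asym} and $\n_{-k}\le\n$.
Hence $\langle Y_{21}^{(-k)},v_z\rangle=0$, and Lemma~\ref{res} gives
\[
 \lambda_k(v_z)=Y_{22}^{(-k)}(z).
\]
So $\eps(U)$ is the block matrix in (b). The geometric series shows that
$\Res_\infty\frac{h(x)}{z-x}=[h]_+(z)$, so the blocks of $\eps(U^0)$ are
\[
 \frac{y_i^{\m}z_j^{-\m}}{z_j-y_i}\qquad\text{and}\qquad\sigma_k(z_j)\,z_j^{-\m}.
\]
Factor out $y_i^{\m}$ and $z_j^{-\m}$, and reduce $\sigma_k(z_j)$ to $z_j^kI_q$ by
block row operations. This gives $\det\eps(U^0)=r(0)^nC_2^{\,q}$, and
Lemma~\ref{comp} gives (b). \qed

\begin{remark}\label{kernel}
Theorem 1.5 of \cite{D} also writes $S$ and $R$ in terms of the polynomial kernel
$\mathcal K(y,x)=\big(Y(y)^{-1}Y(x)\big)_{21}\big/\big(2\pi\ii(x-y)\big)$:
\begin{align*}
 S(y,z)&=I-(z-y)\int_\RR\frac{\mathcal K(y,x)W(x)}{z-x}\,dx,\\
 R(z,y)&=I-(z-y)\int_\RR\frac{W(x)\mathcal K(x,y)}{z-x}\,dx .
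\end{align*}
Both sides are polynomial in $y$, so take $y\notin\RR$. Lemma~\ref{res}, applied
to the columns of $\big(\frac1{x-z}-\frac1{x-y}\big)I_q$, gives
\[
 \frac{z-y}{2\pi\ii}\int_\RR Y(x)\binom I0\frac{W(x)\,dx}{(x-y)(x-z)}
 =\big(Y(z)-Y(y)\big)\binom0I .
\]
Multiplying by $(0\ \ I)\,Y(y)^{-1}$ gives the first identity. The second is the
transpose of the first for $Y^*$.
\end{remark}

\begin{remark}
The factorization $W=w_1w_2^\T$ was used only for the first equality in
\eqref{andr}. If $P$ is defined as the ratio of moment determinants there, the
theorem holds for a weight matrix of any rank with $\det\langle F,G\rangle\ne0$.
\end{remark}

\section{A Fyodorov--Strahov formula of mixed type}\label{s:mixed}

This section is not needed for Theorem~\ref{main}. For $p=q=1$, the following is
the formula of \cite{FS} in orthogonal polynomials and their Cauchy transforms.

\begin{theorem}
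Suppose that $Y^{(k)}$ exists for $0\le k<K$ and that $Y^{(-l)}$ exists for
$0\le l<L$. Then
\begin{equation}\label{mixed}
 P=\frac1{\Delta(y)^p\,\Delta(z)^q}\det\begin{pmatrix}
 \big[Y_{11}^{(k)}(y_i)\big]_{k,i}&\big[Y_{12}^{(k)}(z_j)\big]_{k,j}\\[2mm]
 \big[Y_{21}^{(-l)}(y_i)\big]_{l,i}&\big[Y_{22}^{(-l)}(z_j)\big]_{l,j}
 \end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
By continuity we may take the $y_i$ nonreal. Split a row of length $p+q$ as
$h=(h_1,h_2)$, and put
\[
 \ev(h)=\big(h_1(y_1),\dots,h_1(y_K),h_2(z_1),\dots,h_2(z_L)\big),\qquad
 \tau h=\big[(h_1x^{-\n},\,h_2x^{\m})\big]_+ .
\]
Let $\mathcal T$ be the space of polynomial rows $(t_1,t_2)$ with $\deg t_1<K$ and
$\deg t_2<L$. Let $\mathcal H$ be the space of rows
$h=\theta\left(\begin{smallmatrix}I&\widehat W\\0&I\end{smallmatrix}\right)$ with
$\theta$ polynomial and $\tau h\in\mathcal T$. If $h\in\mathcal H$ and $\tau h=0$,
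then $hY^{-1}=\theta\Theta^{-1}$ is a polynomial tending to $0$. So
$\tau:\mathcal H\to\mathcal T$ is injective.

The map $\tau$ sends $(I\ \ 0)Y^{(k)}$ to $(\pi_k,0)$ and $(0\ \ I)Y^{(-l)}$ to
$(0,\sigma_l)$. The rows of these images form a basis of $\mathcal T$, so the rows
of the original blocks form a basis $H$ of $\mathcal H$. Row operations give
$\det\ev(\tau H)=\Delta(y)^p\Delta(z)^q$. Thus the right side of \eqref{mixed} is
\[
 D=\det\ev(H)/\det\ev(\tau H).
\]
This ratio is the same for every basis $H$ of $\mathcal H$, and we compute it in
another one.

Let $K\ge L$ and $b(x)=\prod_j(x-z_j)$. With $0\le k<K-L$, take
\[
 H=\begin{pmatrix}\big[\frac{b}{z_j-x}\,Y\big]_j\\[2mm]
   \big[b\,(I\ \ 0)Y^{(k)}\big]_k\end{pmatrix},\qquad
 H^0=\begin{pmatrix}\big[\frac{b}{z_j-x}\,I_{p+q}\big]_j\\[2mm]
   \big[b\,x^k(I\ \ 0)\big]_k\end{pmatrix}.
\]
The rows of $H$ lie in $\mathcal H$ by \eqref{asym} and \eqref{jump}. The rows of
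$H^0$ form a basis of $\mathcal T$, and its first $L$ blocks span the rows of
degree $<L$. Consider the linear map of $\mathcal T$ that sends $H^0$ to $\tau H$.
On rows of degree $<L$ it is $t\mapsto[tN]_+$, where
$N=Y\diag(x^{-\n},x^{\m})=I+O(1/x)$. It changes $b\,x^k(I\ \ 0)$ by terms of degree
$<L+k$. So it is the identity plus a map that lowers degrees, and its determinant
is $1$. Hence $H$ is a basis and $D=\det\ev(H)/\det\ev(H^0)$.

For each $j\le L$, multiply the $j$th block of $H$ on the left by $Y(z_j)^{-1}$.
This does not change $\det\ev(H)$, since $\det Y=1$. Now $H(z_j)=H^0(z_j)$: in
both, the $j$th block is $-b'(z_j)I_{p+q}$ and the other blocks vanish. So the last
$qL$ columns of $\ev(H)$ and $\ev(H^0)$ agree, and each has one nonzero entry.
Expand both determinants along these columns, and cancel the factors $b(y_i)$ from
the remaining ones. What is left is the right side of Theorem~\ref{main}(a). Hence
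$D=P$.

If $L\ge K$, put $c(x)=\prod_i(x-y_i)$. Build $H$ from the blocks
$\frac c{x-y_i}Y$ and $c\,(0\ \ I)Y^{(-k)}$, and $H^0$ from the blocks
$\frac c{x-y_i}I_{p+q}$ and $c\,x^k(0\ \ I)$, for $0\le k<L-K$. As before,
$D=\det\ev(H)/\det\ev(H^0)$. Multiply the $i$th block of $H$ by $Y(y_i)^{-1}$,
expand along the first $pK$ columns, and cancel the factors $c(z_j)$. This leaves
the right side of Theorem~\ref{main}(b), so again $D=P$.
\end{proof}

\end{document}
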